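\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\title[Non-uniform exponential growth]{Non-uniform exponential growth from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sauer and Schesler that some acylindrically hyperbolic group with property~$(T)$ has non-uniform exponential growth. Their growth estimate for automorphism groups of free groups, which rests on Grigorchuk's group and its inverted orbits, is replaced by the pigeonhole principle and the computation of an index in a finite group.
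\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and let $\gamma_G^S(\ell)$ be the number of elements of word length at most $\ell$. The \emph{exponential growth rate} of the pair $(G,S)$ and its infimum over all finite generating sets are
\[
  \omega(G,S)\defeq\lim_{\ell\to\infty}\gamma_G^S(\ell)^{1/\ell}
  \qquad\text{and}\qquad
  \omega(G)\defeq\inf_S\omega(G,S).
\]
One says that $G$ has \emph{non-uniform exponential growth} if $\omega(G,S)>1$ for every $S$, and yet $\omega(G)=1$.

Gromov~\cite{Gro81} asked whether this can happen. The first examples are due to Wilson~\cite{Wil04}; see also Bartholdi~\cite{Bar03}. There are none among hyperbolic groups, by Koubi~\cite{Kou98}, or among relatively hyperbolic groups, by Xie~\cite{Xie07}. The corresponding questions for acylindrically hyperbolic groups, see~\cite{MO19}, and for Kazhdan groups, see de la Harpe~\cite[Section~7]{dlH02}, were recently settled by Sauer and Schesler~\cite{SS26a,SS26b}. The purpose of this note is to give a simpler proof of their result.

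\begin{introtheorem}[Sauer--Schesler]\label{thm:main}
There exists a finitely generated group that is acylindrically hyperbolic, has Kazhdan's property~$(T)$, and has non-uniform exponential growth.
\end{introtheorem}

The common quotient theorem of Minasyan and Osin~\cite{MO19} reduces Theorem~\ref{thm:main} to finding acylindrically hyperbolic groups with growth rates arbitrarily close to~$1$. We take over this reduction from~\cite{SS26a} and recall it in Section~\ref{sec:conclusion}. Almost all of the work in~\cite{SS26a} goes into showing that automorphism groups of free groups of large rank have such growth rates. That proof, like its refinement in~\cite{SS26b}, uses the subexponential growth of Grigorchuk's group~\cite{Gri84}, the geometry of its Schreier graphs, and the bounds of Bartholdi and Erschler~\cite{BE12} on its inverted orbits. We replace it by the following estimate, for which the only outside input is Nielsen's generating set of $\Aut(F_n)$.

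\begin{introtheorem}\label{thm:estimate}
For every $m\ge 3$ the group $\Aut(F_{2m})$ has a finite generating set $T_m$ with
\[
  \omega\bigl(\Aut(F_{2m}),T_m\bigr)\le (2m)^{3/(m-2)}.
\]
\end{introtheorem}

The set $T_m$ contains $m-2$ involutions such that deleting any one of them leaves a set that generates a finite group. Every word uses one of these involutions rarely, and therefore represents an element of a short product of double cosets of a finite subgroup. Such products are easy to count.

From Sauer and Schesler we also borrow the idea of dividing a free basis into blocks along a long path, with a group of signed permutations at one end and a Nielsen move at the other. They move the blocks by Grigorchuk's generators, whereas we move them by adjacent transpositions. Cutting a path at a place that is rarely crossed is a familiar device elsewhere, for instance in crossing sequence arguments for Turing machines~\cite{Hen65}.

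\section{Growth and finite subgroups}

The following lemma contains all the counting that we need.

\begin{lemma}\label{lem:counting}
Let $T=T^{-1}$ be a finite generating set of a group $G$, let $J\subseteq T$ be a set of $r\ge 1$ involutions, and let $D\ge 1$. Suppose that for every $s\in J$ there are finite subgroups $C_s\le K_s\le G$ such that
\begin{enumerate}
\item $T\setminus\{s\}\subseteq K_s$,
\item $s$ commutes with every element of $C_s$, and
\item $[K_s:C_s]\le D$.
\end{enumerate}
Then $\omega(G,T)\le D^{1/r}$.
\end{lemma}

\begin{proof}
Let $s\in J$. By~(3) we can write $K_s=AC_s$ with $\abs{A}\le D$, and by~(2) we have $K_ssK_s=AC_ssK_s=AsK_s$. Induction on $k\ge 0$ gives $K_s(sK_s)^k=(As)^kK_s$, so that
\[
  \abs{K_s(sK_s)^k}\le D^k\abs{K_s}.
\]
In a word of length at most $\ell$ over $T$, some letter $s\in J$ occurs only $k\le \ell/r$ times. All other letters lie in $K_s$ by~(1), so the word represents an element of $K_s(sK_s)^k$. Summing over $s$ and $k$, we obtain
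\[
  \gamma_G^T(\ell)\le(\ell+1)\,D^{\ell/r}\sum_{s\in J}\abs{K_s}.
\]
The last sum does not depend on $\ell$. Taking $\ell$-th roots and letting $\ell\to\infty$ proves the lemma.
\end{proof}

\section{The generating sets of $\Aut(F_{2m})$}

Fix $m\ge 3$ and a basis $x_1,y_1,\dots,x_m,y_m$ of $F_{2m}$. We call $\{x_i,y_i\}$ the \emph{$i$-th block}. A \emph{signed permutation} of a set of basis elements is an automorphism that permutes these elements and inverts some of them. Here and below, an automorphism fixes all basis elements that are not mentioned in its description. We use three types of automorphisms.

\begin{itemize}
\item\textbf{Type 1: Signed permutations.}
For $1\le j\le m$, let $M_j$ be the group of all signed permutations of $x_1,y_1,\dots,x_j,y_j$. It has order $2^{2j}(2j)!$.

\item\textbf{Type 2: Block transpositions.}
For $1\le i\le m-1$, let $s_i$ be the involution given by $x_i\leftrightarrow x_{i+1}$ and $y_i\leftrightarrow y_{i+1}$. The $s_i$ generate a copy of $\Sym(m)$ that permutes the blocks.

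\item\textbf{Type 3: Nielsen involutions.}
For $1\le i\le m$, let $t_i$ be given by $x_i\mapsto x_iy_i$ and $y_i\mapsto y_i^{-1}$. Since $t_i^2(x_i)=x_iy_iy_i^{-1}=x_i$, this is an involution.
\end{itemize}

\begin{definition}
Let $T_m\defeq M_2\cup\{s_2,\dots,s_{m-1}\}\cup\{t_m\}$.
\end{definition}

Note that $T_m$ is finite and that $T_m=T_m^{-1}$.

\begin{lemma}\label{lem:generation}
We have $\langle T_m\rangle=\Aut(F_{2m})$.
\end{lemma}

\begin{proof}
By Nielsen's theorem~\cite[Chapter~I, Section~4]{LS01}, the group $\Aut(F_{2m})$ is generated by the transpositions and inversions of basis elements together with the transvection $x_m\mapsto x_my_m$. As $s_1\in M_2$, the group $\langle T_m\rangle$ contains all permutations of the blocks. Conjugating $M_2$ by them yields the signed permutations of the union of any two blocks, and in particular all transpositions and inversions. The transvection equals $t_m\circ\iota$, where $\iota$ is the inversion of $y_m$.
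\end{proof}

\section{Proof of Theorem~\ref{thm:estimate}}

Deleting $s_j$ from $T_m$ separates the first $j$ blocks, on which $M_2$ acts, from the remaining blocks, on which $t_m$ acts. This leaves a finite group on either side.

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
For $1\le j\le m$, let $R_j$ be the group generated by all $s_i$ and $t_i$ with $i>j$; in particular $R_m=1$. The $t_i$ are involutions that act on different blocks, and conjugation by block permutations permutes them accordingly. Hence
\[
  R_j\cong(\Z/2\Z)^{m-j}\rtimes\Sym(m-j)
  \qquad\text{and}\qquad
  \abs{R_j}=2^{m-j}(m-j)!.
\]
The group $M_j$ acts on the free factor generated by the first $j$ blocks, and $R_j$ acts on the free factor generated by the other blocks. Each of them fixes the other's factor pointwise, so they generate their direct product.

We apply Lemma~\ref{lem:counting} to the generating set $T_m$ of Lemma~\ref{lem:generation} and to $J=\{s_2,\dots,s_{m-1}\}$. For $s=s_j\in J$ we take the finite groups
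\[
  C_s\defeq M_{j-1}\times R_{j+1}\ \le\ K_s\defeq M_j\times R_j
\]
and check the three conditions.
\begin{enumerate}
\item Since $2\le j\le m-1$, the group $M_j$ contains $M_2$ and all $s_i$ with $i<j$, while $R_j$ contains $t_m$ and all $s_i$ with $i>j$. Thus $T_m\setminus\{s_j\}\subseteq K_s$.
\item Write $F_{2m}=E*E'$, where $E$ is generated by the blocks $j$ and $j+1$, and $E'$ by all other blocks. Then $s_j$ preserves $E$ and fixes $E'$ pointwise, whereas $C_s$ preserves $E'$ and fixes $E$ pointwise. So they commute.
\item From the orders of $M_j$ and $R_j$ and the inequality $j(m-j)\le m^2/4$ we get
\[
  [K_s:C_s]=4\cdot 2j(2j-1)\cdot 2(m-j)\le 32j^2(m-j)\le(2m)^3.
\]
\end{enumerate}
Lemma~\ref{lem:counting} with $r=m-2$ and $D=(2m)^3$ now gives the asserted bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

We conclude as in~\cite[Section~5]{SS26a}, using the following two general results.

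\begin{theorem}[{Genevois--Horbez~\cite[Corollary~1.2]{GH21}}]\label{thm:GH}
For every $n\ge 2$ the group $\Aut(F_n)$ is acylindrically hyperbolic.
\end{theorem}

\begin{theorem}[{Minasyan--Osin~\cite[Theorem~1.1]{MO19}}]\label{thm:MO}
If $G_1,G_2,\dots$ are countable acylindrically hyperbolic groups, then there is a finitely generated acylindrically hyperbolic group onto which every $G_i$ surjects.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ be a cocompact lattice in $\Sp(2,1)$. It has property~$(T)$ by~\cite[Section~3.3 and Theorem~1.7.1]{BHV08}. It is also non-elementary hyperbolic, and hence acylindrically hyperbolic. By Theorems~\ref{thm:GH} and~\ref{thm:MO}, some finitely generated acylindrically hyperbolic group $Q$ is a quotient of $\Lambda$ and of $\Aut(F_{2m})$ for all $m\ge 3$.

The group $Q$ inherits property~$(T)$ from $\Lambda$. Like every acylindrically hyperbolic group, it contains a non-abelian free subgroup, see~\cite[Theorem~1.2]{Osi16} and~\cite[Theorem~6.14]{DGO17}. Therefore $\omega(Q,S)>1$ for every finite generating set $S$.

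Let $U_m$ be the image of $T_m$ in $Q$. Then $U_m$ generates $Q$, and each ball with respect to $U_m$ is the image of the ball of the same radius with respect to $T_m$. By Theorem~\ref{thm:estimate},
\[
  1\le\omega(Q)\le\omega(Q,U_m)\le\omega\bigl(\Aut(F_{2m}),T_m\bigr)\le(2m)^{3/(m-2)}
\]
for all $m\ge 3$. The right-hand side tends to $1$ as $m\to\infty$, so $\omega(Q)=1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:estimate} gives $\log\omega(\Aut(F_n))\le 6\log n/(n-4)$ for all even $n\ge 6$. The bound in~\cite{SS26b} is $n^{-\beta}$ for all sufficiently large powers $n$ of $2$, where $\beta$ is any positive number below a constant that is approximately $0.2326$. On the other hand, the generating sets of Sauer and Schesler have bounded cardinality, and their balls obey a uniform subexponential bound up to a radius that grows with $n$. We do not recover these two features, since $\abs{T_m}$ grows linearly in $m$. Neither of them enters the statement of Theorem~\ref{thm:main}.
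\end{remark}

\end{document}
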